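# Wright–Fisher kernels: an elementary proof of the McKean–Vlasov scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Jorquera, Olivero and Videla showed that non-linear Markov chains built on Wright–Fisher kernels converge, after rescaling, to a McKean–Vlasov Wright–Fisher diffusion. We prove their theorem by comparing the chain with the diffusion one step at a time. The key estimate is a bound on three derivatives of the kernel, which follows from the Leibniz rule. No subsequences, martingale problems or uniqueness theorems are needed. The argument also gives the Wasserstein rate $N^{-1/6}$ for the marginals, and weak uniqueness becomes a conclusion instead of a hypothesis. As an illustration, we obtain a rate for uniform-in-time propagation of chaos in the self-stabilizing model.

*MSC: Primary 60K35; secondary 60F17, 92D10.*

## 1. Introduction

Suppose that two strains of a pathogen compete inside each member of a large host population. In every generation, a small random fraction of the pathogens in a host is replaced by the offspring of a single parent. The type of that parent is biased both by the composition of the host and by the distribution of compositions across hosts. The frequency of one strain in a typical host is then a *non-linear* Markov chain: its transitions depend on its own law.

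This model is due to Cordero, Jorquera, Olivero and Videla [4]. We take as their main theorem the McKean–Vlasov limit [4, Theorem 2.9], which connects the discrete model to a diffusion and underlies their continuous-time results on the non-linear model. Its proof [4, Section 5.3], the only one we know of, has three parts:

- tightness, by the Aldous–Rebolledo criterion;
- identification of the limit points as solutions of a non-linear martingale problem;
- uniqueness for that problem, through the Yamada–Watanabe theorem, a linearized Fokker–Planck equation and the assumed uniqueness of the diffusion.

We replace this scheme by a direct comparison. We freeze the drift along the laws of the diffusion and smooth it at scale $\varepsilon=N^{-1/6}$. One step of either process is close to one step of the resulting kernel, and the errors add up in a telescoping sum. The only stochastic calculus required is Itô's formula and the Itô isometry.

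The telescoping is Lindeberg's method [9]. The closest antecedent is Norman's work on learning models with affine updates [10], [11, Chapter 9], to which we owe the idea of bounding derivatives of iterated transition operators. Error bounds for classical Wright–Fisher and Moran chains with smooth drift appear in [3, 6, 7], where they rest on regularity of the diffusion semigroup. Braverman and Gan [2] use regularity of the chain instead, for stationary laws.

What we add is a weighted derivative bound (Proposition 3.2) whose growth rate does not depend on the smoothing scale. It lets us treat drifts and test functions that are only Lipschitz. Lipschitz functions are dual to the distance in which the drift depends on the law, so the non-linearity costs just one application of Gronwall's inequality.

Section 2 states the results. Section 3 contains the estimates on the kernels, and Section 4 proves the limit theorem. Section 5 is an application, and Section 6 collects some remarks. No result of [4] is used in the proofs.

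## 2. Preliminaries and main results

### 2.1. Notations and preliminaries

For $f:[0,1]\to\mathbb R$, let $\|f\|$ be the supremum norm and $\operatorname{Lip}(f)$ the Lipschitz constant. Let $\mathcal P$ be the set of probability measures on $[0,1]$. Weak convergence in $\mathcal P$ is metrized by the Wasserstein distance [14]
$$
\operatorname{Was}(\mu,\nu)=\min_{\xi\sim\mu,\ \zeta\sim\nu}\mathbb E|\xi-\zeta|=\sup_{\operatorname{Lip}(f)\le1}|\mu f-\nu f|. \tag{2.1}
$$

Let $\mathbb D$ be the space of càdlàg paths $[0,\infty)\to[0,1]$, with the metric $d$ of [5, Section 3.5], which induces the $J_1$ topology. Choosing the identity time change in the definition of $d$ gives
$$
d(x,y)\le \sup_{t\le T}|x_t-y_t|+e^{-T},\qquad T>0. \tag{2.2}
$$

Convergence in distribution in a metric space may be tested on bounded Lipschitz functions [1, Section 2]. We also use Doob's inequality $\mathbb E\max_{i\le k}S_i^4\le(4/3)^4\,\mathbb E S_k^4$ for martingales.

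### 2.2. Main results

Let $U$ be uniform on $[0,1]$. For $\delta,p\in[0,1]$, the *Wright–Fisher kernel* is
$$
P_{\delta,p}f(x)=p\,\mathbb E f\big((1-\delta U)x+\delta U\big)+(1-p)\,\mathbb E f\big((1-\delta U)x\big).
$$

**Assumption 2.1.** The drift $b:[0,1]\times\mathcal P\to\mathbb R$ satisfies, for all $x,y,\mu,\nu$,
$$
|b(x,\mu)-b(y,\nu)|\le L_1|x-y|+L_2\operatorname{Was}(\mu,\nu),\qquad b(0,\mu)\ge0\ge b(1,\mu).
$$

For integers $N\ge N_1:=\max(3,4L_1^2/3)$, set
$$
\delta_N=\sqrt{3/N},\qquad c_N=\frac{2}{\sqrt{3N}},\qquad p_N(x,\mu)=x+c_N\,b(x,\mu).
$$
We check in Section 3 that $p_N\in[0,1]$. The *non-linear Wright–Fisher chain* $Z=Z^{(N)}$ starts from a law $\nu_0^{(N)}$. Given $Z_0,\dots,Z_n$, its next state is drawn according to
$$
Z_{n+1}\sim P_{\delta_N,\,p_N(Z_n,\nu_n)}(Z_n,\cdot),\qquad \nu_n=\operatorname{Law}(Z_n).
$$
Put $X^{(N)}_t=Z_{\lfloor Nt\rfloor}$. The limiting equation is
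$$
dX_t=b(X_t,\mu_t)\,dt+\sqrt{X_t(1-X_t)}\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t). \tag{MVWF}
$$
A *weak solution* is a continuous $[0,1]$-valued process that satisfies (MVWF) and is adapted to a filtration $(\mathcal F_t)$ for which $W$ is a Brownian motion.

**Theorem 2.2 (McKean–Vlasov limit).** *Under Assumption 2.1, let $X$ be any weak solution of* (MVWF) *on $[0,\infty)$.*

1. *For every $T>0$ there is $C=C(L_1,L_2,T)$ such that, for all $N\ge N_1$,*
$$
\sup_{t\le T}\operatorname{Was}\big(\operatorname{Law}(X^{(N)}_t),\mu_t\big)\le C\Big(\operatorname{Was}(\nu_0^{(N)},\mu_0)+N^{-1/6}\Big).
$$
2. *If $\nu_0^{(N)}\to\mu_0$ weakly, then $X^{(N)}$ converges in distribution to $X$ in $\mathbb D$.*

Part 2 is [4, Theorem 2.9], except that there the solution is also assumed to be unique in law. Here uniqueness follows, since every weak solution with initial law $\mu_0$ is the limit of the same chains.

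Our illustration concerns the self-stabilizing drift
$$
b(x,\mu)=\theta_0(1-x)-\theta_1x-\gamma\big(x-\langle\mu\rangle\big), \tag{2.3}
$$
where $\theta_0,\theta_1,\gamma>0$ and $\langle\mu\rangle$ is the mean of $\mu$. With $\theta=\theta_0+\theta_1$, Assumption 2.1 holds for $L_1=\theta+\gamma$ and $L_2=\gamma$.

Consider $M$ hosts with states $H_{n,1},\dots,H_{n,M}$ and empirical measure $\hat\mu_n$. Given the past, they are updated independently, host $i$ according to $P_{\delta_N,\,p_N(H_{n,i},\hat\mu_n)}(H_{n,i},\cdot)$.

**Corollary 2.3 (Uniform propagation of chaos).** *Let $X$ be a weak solution of* (MVWF) *with drift* (2.3), *and start the hosts from $\mu_0^{\otimes M}$. There is $C=C(\theta,\gamma)$ such that, for $N\ge N_1$ and $M\ge1$,*
$$
\sup_{t\ge0}\operatorname{Was}\big(\operatorname{Law}(H_{\lfloor Nt\rfloor,1}),\mu_t\big)\le CN^{-1/6}+\frac{\gamma}{2\theta\sqrt M}.
$$

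For $M=N$, this is [4, Theorem 2.13] with a rate.

## 3. Regularity properties of the Wright–Fisher kernels

Fix $N\ge N_1$ and an integer horizon $T\ge1$. The letter $C$ denotes constants depending only on $L_1,L_2,T$. Write $R=\delta_NU$ and $\varepsilon=N^{-1/6}$, so that
$$
0\le R\le1,\qquad c_N\,\mathbb ER=\mathbb ER^2=\frac1N,\qquad N^{-1/2}=\varepsilon^3. \tag{3.1}
$$

Call $\beta:[0,1]\to\mathbb R$ *admissible* if $\operatorname{Lip}(\beta)\le L_1$ and $\beta(0)\ge0\ge\beta(1)$. Each $b(\cdot,\mu)$ is admissible. An admissible $\beta$ satisfies $-L_1x\le\beta(x)\le L_1(1-x)$. Hence $\|\beta\|\le L_1$ and, since $c_NL_1\le1$, the function $p(x)=x+c_N\beta(x)$ takes values in $[0,1]$. Define
$$
K_\beta f(x)=P_{\delta_N,p(x)}f(x),\qquad A_\beta f(x)=\beta(x)f'(x)+\tfrac12x(1-x)f''(x).
$$
We measure functions $f\in C^3([0,1])$ by the seminorm
$$
|f|_\varepsilon=\max\big(\|f'\|,\ \varepsilon\|f''\|,\ \varepsilon^2\|f'''\|\big).
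$$

**Lemma 3.1 (Smoothing).** *For every Lipschitz $g:[0,1]\to\mathbb R$ there is a smooth $\tilde g$, equal to $g$ at $0$ and $1$, such that*
$$
\operatorname{Lip}(\tilde g)\le\operatorname{Lip}(g),\qquad \|\tilde g-g\|\le\varepsilon\operatorname{Lip}(g),\qquad |\tilde g|_\varepsilon\le C\operatorname{Lip}(g).
$$
*In particular, $\tilde g$ is admissible if $g$ is.*

*Proof.* Extend $g$ to $[-1,2]$ by $g(-x)=2g(0)-g(x)$ and $g(1+x)=2g(1)-g(1-x)$. This preserves its Lipschitz constant. Fix a smooth even probability density $\varphi$ supported in $[-1,1]$, and set $\tilde g(x)=\int g(x-\varepsilon y)\varphi(y)\,dy$. The endpoint values are unchanged by symmetry, and the first two bounds are immediate. The third follows from
$$
\varepsilon^{j-1}\tilde g^{(j)}(x)=\int g'(x-\varepsilon y)\,\varphi^{(j-1)}(y)\,dy. \qquad\square
$$

The next estimate is the heart of the proof.

**Proposition 3.2 (Stability).** *If $\beta$ is admissible and $\beta,f\in C^3([0,1])$, then*
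$$
|K_\beta f|_\varepsilon\le\Big(1+\frac{7|\beta|_\varepsilon}{N}\Big)|f|_\varepsilon .
$$

*Proof.* Put $x_0=(1-R)x$ and $x_1=x_0+R$, so that $K_\beta f(x)=\mathbb E[p(x)f(x_1)+(1-p(x))f(x_0)]$. For $j=1,2,3$, the Leibniz rule gives
$$
\begin{aligned}
(K_\beta f)^{(j)}={}&\mathbb E\Big[(1-R)^j\big(pf^{(j)}(x_1)+(1-p)f^{(j)}(x_0)\big)\Big]\\
&+\sum_{i=1}^j\binom ji p^{(i)}\,\mathbb E\Big[(1-R)^{j-i}\big(f^{(j-i)}(x_1)-f^{(j-i)}(x_0)\big)\Big].
\end{aligned}
$$
The first line contains a convex combination of values of $f^{(j)}$. In the second line, the difference is at most $R\|f^{(j-i+1)}\|$ in absolute value, and $p^{(i)}=\mathbf 1_{\{i=1\}}+c_N\beta^{(i)}$. By (3.1),
$$
\|(K_\beta f)^{(j)}\|\le \mathbb E\big[(1-R)^j+jR(1-R)^{j-1}\big]\,\|f^{(j)}\|+\frac1N\sum_{i=1}^j\binom ji\|\beta^{(i)}\|\,\|f^{(j-i+1)}\|.
$$
The expectation is at most $1$, because its integrand consists of two terms of the binomial expansion of $((1-R)+R)^j$. Multiply by $\varepsilon^{j-1}=\varepsilon^{i-1}\varepsilon^{j-i}$ and use $\sum_{i=1}^j\binom ji\le7$. $\square$

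**Lemma 3.3 (Consistency).** *If $\beta$ is admissible and $f\in C^3([0,1])$, then*
$$
\Big\|K_\beta f-f-\frac1NA_\beta f\Big\|\le\frac{C\varepsilon}{N}\,|f|_\varepsilon .
$$

*Proof.* The jump from $x$ is $\Delta=R(B-x)$, where $B$ is Bernoulli with parameter $p(x)$ and independent of $R$. By (3.1),
$$
\mathbb E\Delta=\frac{\beta(x)}N,\qquad \mathbb E\Delta^2=\frac{x(1-x)+c_N\beta(x)(1-2x)}{N},\qquad |\Delta|\le\delta_N. \tag{3.2}
$$
Taylor's formula bounds the error by $CN^{-3/2}(\|f''\|+\|f'''\|)$. This is at most $CN^{-3/2}\varepsilon^{-2}|f|_\varepsilon$, and $N^{-1/2}\varepsilon^{-2}=\varepsilon$. $\square$

## 4. Non-linear chains: the scaling limit

### 4.1. Comparison over one step

Let $X$ be a weak solution of (MVWF), and set
$$
Y_n=X_{n/N},\qquad b_n=b(\cdot,\mu_{n/N}),\qquad Q_n=K_{\tilde b_n},\qquad w_n=\operatorname{Was}(\nu_n,\mu_{n/N}).
$$
The coefficients of (MVWF) are bounded. By the Itô isometry, for $n/N\le s\le(n+1)/N$,
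$$
\mathbb E\big[|X_s-Y_n|\,\big|\,\mathcal F_{n/N}\big]\le C\varepsilon^3,\qquad\text{and hence}\qquad \operatorname{Was}(\mu_s,\mu_{n/N})\le C\varepsilon^3. \tag{4.1}
$$

From now on, $V$ stands for either of the sequences $Z$ and $Y$, and $\mathbb E_n$ is conditional expectation given $V_0,\dots,V_n$. Both sequences nearly follow the kernels $Q_n$.

**Proposition 4.1.** *For $V\in\{Z,Y\}$ and $f\in C^3([0,1])$, almost surely,*
$$
\big|\mathbb E_nf(V_{n+1})-Q_nf(V_n)\big|\le\frac CN(\varepsilon+w_n)\,|f|_\varepsilon .
$$

*Proof.* We compare both terms with $G(V_n)$, where $G=f+\frac1NA_{b_n}f$. For admissible $\beta$, Lemma 3.3 gives
$$
\|K_\beta f-G\|\le\frac1N\big(C\varepsilon+\|\beta-b_n\|\big)|f|_\varepsilon .
$$
The choice $\beta=\tilde b_n$ handles $Q_nf$, since $\|\tilde b_n-b_n\|\le L_1\varepsilon$. The choice $\beta=b(\cdot,\nu_n)$ handles $\mathbb E_nf(Z_{n+1})=K_\beta f(Z_n)$, since then $\|\beta-b_n\|\le L_2w_n$.

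For $V=Y$, Itô's formula gives
$$
\mathbb E_nf(Y_{n+1})-G(Y_n)=\int_{n/N}^{(n+1)/N}\mathbb E_n\big[A_{b(\cdot,\mu_s)}f(X_s)-A_{b_n}f(Y_n)\big]\,ds .
$$
By Assumption 2.1, the map $(x,\mu)\mapsto A_{b(\cdot,\mu)}f(x)$ is Lipschitz, with constant at most $C(\|f'\|+\|f''\|+\|f'''\|)\le C\varepsilon^{-2}|f|_\varepsilon$. By (4.1), the integrand is therefore at most $C\varepsilon|f|_\varepsilon$ in absolute value. $\square$

### 4.2. Proof of Theorem 2.2

**Step one – Telescoping.** Fix an integer $m\le NT$ and a Lipschitz function $f$. Define $u_m=\tilde f$ and $u_n=Q_nu_{n+1}$ for $n<m$. Lemma 3.1 gives $|\tilde b_n|_\varepsilon\le C$, so Proposition 3.2 yields
$$
|u_n|_\varepsilon\le(1+C/N)^{NT}|\tilde f|_\varepsilon\le C\operatorname{Lip}(f). \tag{4.2}
$$
For $n\le m$, write
$$
f(V_m)-u_n(V_n)=(f-\tilde f)(V_m)+\sum_{i=n}^{m-1}\big(u_{i+1}(V_{i+1})-Q_iu_{i+1}(V_i)\big).
$$
Applying Proposition 4.1 to each summand, we obtain
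$$
\big|\mathbb E_nf(V_m)-u_n(V_n)\big|\le C\operatorname{Lip}(f)\Big(\varepsilon+\frac1N\sum_{i<m}w_i\Big). \tag{4.3}
$$
The deterministic function $u_n$ is the same for $V=Z$ and $V=Y$.

**Step two – Marginals.** Take $n=0$ in (4.3) and take expectations, once for $Z$ and once for $Y$. By (4.2), $|\nu_0u_0-\mu_0u_0|\le C\operatorname{Lip}(f)\,w_0$. The duality (2.1) then gives
$$
w_m\le C(w_0+\varepsilon)+\frac CN\sum_{i<m}w_i .
$$
By the discrete Gronwall inequality,
$$
\max_{m\le NT}w_m\le Cr_N,\qquad r_N:=w_0+\varepsilon. \tag{4.4}
$$
Together with (4.1), this proves part 1. For the remaining steps, assume that $\nu_0^{(N)}\to\mu_0$, so that $r_N\to0$.

**Step three – Finite-dimensional distributions.** The norm $\|f\|_{BL}=\|f\|+\operatorname{Lip}(f)$ is submultiplicative. We claim that, for $0\le n_1\le\dots\le n_k\le NT$,
$$
\Big|\mathbb E\prod_{i=1}^kf_i(Z_{n_i})-\mathbb E\prod_{i=1}^kf_i(Y_{n_i})\Big|\le C_k\,r_N\prod_{i=1}^k\|f_i\|_{BL}, \tag{4.5}
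$$
where $C_k$ depends only on $k,L_1,L_2,T$.

For $k=1$, this is (4.4). For $k\ge2$, apply (4.3) with $f=f_k$, $m=n_k$ and $n=n_{k-1}$. In both expectations it replaces $f_k(V_{n_k})$ by $u_n(V_{n_{k-1}})$, at a cost of at most $Cr_N\prod_i\|f_i\|_{BL}$. The $Q_i$ are Markov kernels, so $\|u_n\|\le\|\tilde f_k\|$, and (4.2) gives $\|u_n\|_{BL}\le C\|f_k\|_{BL}$. The claim follows from the induction hypothesis for $f_1,\dots,f_{k-2},f_{k-1}u_n$.

Now take monomials $f_i$ and $n_i=\lfloor Nt_i\rfloor$. Since $Y_{\lfloor Nt\rfloor}\to X_t$ almost surely, all mixed moments of $(X^{(N)}_{t_1},\dots,X^{(N)}_{t_k})$ converge to those of $(X_{t_1},\dots,X_{t_k})$. On $[0,1]^k$, this is convergence in distribution.

**Step four – Paths.** We finish by the classical approximation of a path by its values on a grid. By (3.2), the variables $Z_{n+1}-Z_n-b(Z_n,\nu_n)/N$ are martingale differences bounded by $a=CN^{-1/2}$. Their partial sums $S_k$, from any fixed starting index, satisfy
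$$
\mathbb ES_k^2\le ka^2,\qquad \mathbb ES_{k+1}^4\le\mathbb ES_k^4+8a^2\,\mathbb ES_k^2+3a^4 .
$$
The second inequality comes from $(s+h)^4\le s^4+4s^3h+8s^2h^2+3h^4$. By induction, $\mathbb ES_k^4\le4k^2a^4\le C(k/N)^2$.

For a positive integer $J\le N$ and $x\in\mathbb D$, set $(\pi_Jx)_t=x_{\lfloor J(t\wedge T)\rfloor/J}$. Each of the $JT$ grid intervals contains at most $2N/J$ steps of the chain, whose drifts add up to at most $2L_1/J$ in absolute value. Applying Doob's inequality on each interval and summing, we get
$$
\mathbb E\sup_{t\le T}\big|X^{(N)}_t-(\pi_JX^{(N)})_t\big|^4\le JT\cdot CJ^{-2}\le C/J. \tag{4.6}
$$

Let $F:\mathbb D\to\mathbb R$ be bounded and $1$-Lipschitz. Then $F(\pi_Jx)$ is a continuous function of $(x_0,x_{1/J},\dots,x_T)$. By Step three, $\mathbb EF(\pi_JX^{(N)})\to\mathbb EF(\pi_JX)$. Hence (2.2) and (4.6) give
$$
\limsup_{N\to\infty}\big|\mathbb EF(X^{(N)})-\mathbb EF(X)\big|\le CJ^{-1/4}+\mathbb E\sup_{t\le T}|X_t-(\pi_JX)_t|+2e^{-T}.
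$$
Let $J\to\infty$, using that $X$ is bounded and continuous, and then let $T\to\infty$. This proves part 2. $\square$

## 5. Self-stabilizing populations: a case study

For the drift (2.3), the chain is a contraction, which makes the bound of Theorem 2.2 uniform in time. The underlying principle is classical [12]. The coupling below is that of [4, Section 3], and the comparison with independent copies follows [13].

*Proof of Corollary 2.3.* Realize a step from $(x,\mu)$ as $x'=(1-R)x+R\,\mathbf 1_{\{U'\le p_N(x,\mu)\}}$, with $U'$ uniform and independent of $R$. Use the same pair $(R,U')$ for a step $y'$ from $(y,\nu)$. Since $p_N$ has slope $1-c_N(\theta+\gamma)\ge0$ in $x$,
$$
\begin{aligned}
\mathbb E|x'-y'|&\le\Big(1-\frac{\delta_N}2\Big)|x-y|+\frac{\delta_N}2\,|p_N(x,\mu)-p_N(y,\nu)|\\
&\le\Big(1-\frac{\theta+\gamma}N\Big)|x-y|+\frac\gamma N\,|\langle\mu\rangle-\langle\nu\rangle| .
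\end{aligned} \tag{5.1}
$$

**Step one – From the hosts to the non-linear chain.** Couple the hosts in this way with $M$ independent copies of $Z$ having the same initial values. Let $e_n$ be the expected distance between a host and its copy; by symmetry, it is the same for all hosts. Since $\operatorname{var}(Z_n)\le1/4$,
$$
\mathbb E|\langle\hat\mu_n\rangle-\langle\nu_n\rangle|\le e_n+\frac1{2\sqrt M}.
$$
Thus (5.1) gives $e_{n+1}\le(1-\theta/N)e_n+\gamma/(2N\sqrt M)$. As $e_0=0$, we have $e_n\le\gamma/(2\theta\sqrt M)$ for all $n$.

**Step two – From the chain to the diffusion.** By (5.1), over $N$ steps the Wasserstein distance between the laws of two non-linear chains is multiplied by at most $(1-\theta/N)^N\le e^{-\theta}$. Compare $(Z_{n+k})_{k\ge0}$ with the chain started from $\mu_{n/N}$. Then apply part 1 of Theorem 2.2, with $T=1$, to the latter chain and the weak solution $(X_{n/N+t})_{t\ge0}$. This yields
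$$
w_{n+N}\le e^{-\theta}w_n+C\varepsilon .
$$
Since $w_0=0$, we also have $w_n\le C\varepsilon$ for $n\le N$. Hence $\sup_nw_n\le C\varepsilon/(1-e^{-\theta})$. Combining this with Step one and (4.1) proves the corollary. $\square$

## 6. Closing remarks

The degeneracy of the noise at $0$ and $1$ causes no difficulty, because the argument only sees its square $x(1-x)$, which is a polynomial. The boundary conditions on $b$ enter through the inequality $0\le p\le1$, which provides the convex combination in Proposition 3.2.

As in [4, Theorem 2.9], existence of a weak solution is a hypothesis. For well-posedness of McKean–Vlasov equations with Hölder diffusion coefficients, see [8].

The exponent $1/6$ balances the smoothing error $\varepsilon$ against the Taylor error $N^{-1/2}\varepsilon^{-2}$. We do not claim that it is optimal.
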